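\documentclass[a4paper]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\NA}{NA}
\DeclareMathOperator{\re}{Re}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Norm attainment and weak compactness]{Norm-attaining operators and weak
compactness on spaces of continuous functions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that an operator from a predual of an $L_1$-space into a Banach space $Y$ is
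weakly compact if and only if it can be approximated by norm-attaining operators for
every equivalent norm on $Y$. Hence $C(K)$ has Lindenstrauss' property A only when
the compact space $K$ is finite; in particular, $\ell_\infty$ and $L_\infty[0,1]$ fail
this property. So does every infinite-dimensional $C^*$-algebra and every
infinite-dimensional uniform algebra. We also obtain the Bishop-Phelps-Bollob\'as
property for operators from any predual of an $L_1$-space into a uniformly convex
space.
\end{abstract}

\maketitle

\section{Introduction}

By the Bishop-Phelps Theorem \cite{BP}, norm-attaining functionals are dense in the
dual of every Banach space. In 1963, J.~Lindenstrauss \cite{Lin} showed that the
corresponding statement for operators is false, and began the study of the domain
spaces for which it is true whatever the range space may be. These are said to have
\emph{property A}. He proved that reflexive spaces have property A, that $L_1(\mu)$
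has it exactly when $\mu$ is purely atomic, and that, for a compact \emph{metric} space
$K$, the space $C(K)$ has it exactly when $K$ is finite.

Banach spaces are real or complex throughout. We write $B_X$, $S_X$ and $X^*$ for the
closed unit ball, the unit sphere and the dual of $X$. The symbols $\mathcal L(X,Y)$,
$\mathcal W(X,Y)$ and $\NA(X,Y)$ stand for the bounded, the weakly compact and the
norm-attaining operators from $X$ into $Y$. An \emph{$L_1$-predual} is a Banach space
whose dual is isometric to some $L_1(\mu)$. The basic examples are $C(K)$ and $C_0(L)$,
for $K$ compact and $L$ locally compact Hausdorff.

The negative results of \cite{Lin} rest on two necessary conditions. If $X$ has
property A and an equivalent strictly convex (respectively, locally uniformly convex)
norm, then $B_X$ is the closed convex hull of its exposed (respectively, strongly
exposed) points; see \cite{JMR} for a sharper form. Neither condition excludes
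$\ell_\infty$, whose unit ball is the closed convex hull of its exposed points and
which has no equivalent locally uniformly convex norm \cite{DGZ}. To the best of our
knowledge, it has remained undecided whether an infinite-dimensional $C(K)$-space, or
even $\ell_\infty$, can have property A.

There are many positive results for these domains. J.~Johnson and J.~Wolfe \cite{JW}
proved that $\NA(C(K),C(S))$ is dense in the real case, and the
Bishop-Phelps-Bollob\'as property of this pair was established in \cite{ABC}. The
complex versions are recent \cite{GMR,DR}. For arbitrary range spaces, the main result
is due to W.~Schachermayer.

\begin{theorem}[\cite{Sch}; see \cite{ACKP} for $C_0(L)$ and complex scalars]
\label{thm-Sch}
Every weakly compact operator from $C(K)$ into a Banach space is a limit of
norm-attaining operators.
\end{theorem}

The hypothesis of this theorem does not depend on the norm of the range space, so its
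conclusion is really the following property.

\begin{definition}
An operator $T\in\mathcal L(X,Y)$ is \emph{stably approximable} if it belongs to the
closure of $\NA\bigl(X,(Y,\tn{\cdot})\bigr)$ for every equivalent norm $\tn{\cdot}$
on $Y$.
\end{definition}

Thus $X$ has property A precisely when all operators defined on $X$ are stably
approximable.

The main result of this paper is that \emph{an operator defined on an $L_1$-predual is
stably approximable if and only if it is weakly compact} (Theorem~\ref{thm-main}).
Section~\ref{sec-neg} contains the necessity of weak compactness, which is the converse
of Theorem~\ref{thm-Sch}. We prove it for every space whose dual is $L$-embedded, a
class that also includes all $C^*$-algebras. No assumption is made on the range space.
This is the essential point, since the method of \cite{Lin} is available only for
ranges with a good renorming. In section~\ref{sec-pos} we prove the sufficiency, which
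extends Theorem~\ref{thm-Sch} to all $L_1$-preduals. Compact operators are approximated
by compact ones; this was known for $C_0(L)$ and for preduals of $\ell_1$, the general
case having been left open in \cite{Mar2}. In section~\ref{sec-A} we deduce that
\emph{no infinite-dimensional $L_1$-predual or $C^*$-algebra has property A}, and we
prove the same for uniform algebras. This removes the metrizability assumption from
Lindenstrauss' theorem and covers $\ell_\infty$, $L_\infty[0,1]$, $\ell_\infty/c_0$,
$\mathcal L(\ell_2)$ and $H^\infty$. Finally, section~\ref{sec-BPB} shows that the
Bishop-Phelps-Bollob\'as theorems of \cite{ABC,KL,Aco,DGMM} for uniformly convex ranges
hold with any $L_1$-predual as the domain.

\section{Operators which are not weakly compact}\label{sec-neg}

Our norms are obtained by adding a series of seminorms, as in the counterexamples of
J.~Bourgain \cite{Bou} and R.~Huff \cite{Huf}. Their seminorms are distances to
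countably many lines. Ours come from sets of functionals of the following kind.

\begin{definition}
Let $Z$ be a Banach space and $\gamma>0$. A bounded set $B\subset Z$ is
\emph{$\gamma$-transversal} if
$$
\sup_{e\in B}\|\nu+e\|\ge\|\nu\|+\gamma\qquad(\nu\in Z).
$$
\end{definition}

\begin{lemma}\label{lem-criterion}
Let $T\in\mathcal L(X,Y)$, $M>0$ and $0\le c<\gamma$. Let $(D_j)_{j\ge1}$ be nonempty
subsets of $MB_{Y^*}$, and write $q_j(y)=\sup\{|y^*(y)|:y^*\in D_j\}$. Suppose that
\begin{itemize}
\item[i)] $T^*(D_j)$ is $\gamma$-transversal in $X^*$ for every $j$,
\item[ii)] for every $x\in B_X$ there is $j$ with $q_j(Tx)\le c$.
\end{itemize}
For $\alpha>0$, define
$$
\tn{y}=\|y\|+\alpha\sum_{j=1}^\infty2^{-j}q_j(y)\qquad(y\in Y).
$$
Then $\|y\|\le\tn{y}\le(1+\alpha M)\|y\|$, and no $R\in\mathcal L(X,Y)$ with
$\|R-T\|<\frac{\gamma-c}{2M}$ attains its norm as an operator into $(Y,\tn{\cdot})$.
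\end{lemma}

\begin{proof}
The first assertion is clear. Put $\eps=M\|R-T\|<(\gamma-c)/2$, and assume that
$z\mapsto\tn{Rz}$ attains its supremum over $B_X$ at $x$. Take $j$ as in ii), so that
$q_j(Rx)\le c+\eps$, and write $\beta=\alpha2^{-j}$. The function
$$
p(z)=\tn{Rz}-\beta q_j(Rz)\qquad(z\in X)
$$
is a continuous seminorm. By the Hahn-Banach theorem, there is $\nu\in X^*$ with
$|\nu|\le p$ and $\nu(x)=p(x)$. For $y^*\in D_j$ we have
$|(\nu+\beta R^*y^*)(z)|\le\tn{Rz}$ for all $z\in X$, and therefore
$$
\|\nu+\beta R^*y^*\|\le\tn{Rx}=\nu(x)+\beta q_j(Rx)\le\|\nu\|+\beta(c+\eps).
$$
On the other hand, i) applied to $\nu/\beta$ gives
$$
\sup_{y^*\in D_j}\|\nu+\beta R^*y^*\|\ge
\sup_{y^*\in D_j}\|\nu+\beta T^*y^*\|-\beta\eps\ge\|\nu\|+\beta(\gamma-\eps).
$$
Hence $\gamma-c\le2\eps$, a contradiction.
\end{proof}

Condition ii) asks countably many sets to take care of all points of a possibly
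nonseparable space. This is easy to arrange if there is a suitable $w^*$-null sequence
in $X^*$, but for $X=\ell_\infty$ there is none. The next lemma provides a substitute.
It uses the classical fact that an irreducible preimage of the Cantor set $\Delta$ has
a countable $\pi$-base.

\begin{lemma}\label{lem-cantor}
Let $T\in\mathcal L(X,Y)$ and $\gamma>0$. Let $H\subset Y^*$ be $w^*$-compact and let
$\pi:H\longrightarrow\Delta$ be a $w^*$-continuous surjection. Suppose that the set
$$
\bigl\{\tfrac12T^*(g_{2n-1}-g_{2n}):n\in\N\bigr\}
$$
is $\gamma$-transversal whenever $(g_n)$ is a sequence in $H$ for which the points
$\pi(g_n)$ are distinct. Then there is a sequence $(D_j)$ satisfying the hypotheses of
Lemma~\ref{lem-criterion} with $c=\gamma/2$.
\end{lemma}

\begin{proof}
By compactness and Zorn's lemma, there is a minimal closed set $E\subset H$ with
$\pi(E)=\Delta$. Let $(\Delta_j)$ enumerate the nonempty clopen subsets of $\Delta$,
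and put
$$
E_j=E\cap\pi^{-1}(\Delta_j),\qquad D_j=\bigl\{\tfrac12(g-h):g,h\in E_j\bigr\}.
$$
The sets $D_j$ are uniformly bounded. As $\pi(E_j)=\Delta_j$ is infinite, the
hypothesis shows that $T^*(D_j)$ contains a $\gamma$-transversal set. This gives i).

Given $x\in B_X$, the function $g\mapsto g(Tx)$ is continuous on $E$, so its
oscillation is at most $\gamma$ on some nonempty relatively open set $V\subset E$. By
minimality, $\pi(E\setminus V)$ is a proper closed subset of $\Delta$, so it misses
some $\Delta_j$. Then $E_j\subset V$, and $q_j(Tx)\le\gamma/2$.
\end{proof}

Recall that a Banach space $Z$ is \emph{$L$-embedded} if $Z^{**}=Z\oplus_1Z_s$ for some
closed subspace $Z_s$. Examples are the $L_1$-spaces, the preduals of von Neumann
algebras and the duals of $M$-embedded spaces. Every $L$-embedded space is weakly
sequentially complete. These facts can be found in \cite[Chapter IV]{HWW}.

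For $0<\theta\le1$, we call $(u_n)$ a \emph{$\theta$-$\ell_1$ sequence} if
$\|u_n\|\le1$ for all $n$ and $\|\sum\alpha_nu_n\|\ge\theta\sum|\alpha_n|$ for all
finitely supported scalar sequences $(\alpha_n)$. The following lemma is essentially
known (compare \cite{Pfi}).

\begin{lemma}\label{lem-L}
If $Z$ is $L$-embedded and $\theta>1/2$, then the terms of any $\theta$-$\ell_1$
sequence $(u_k)$ in $Z$ form a $(2\theta-1)$-transversal set.
\end{lemma}

\begin{proof}
Let $z=a+s$, with $a\in Z$ and $s\in Z_s$, be a $w^*$-cluster point of $(u_k)$ in
$Z^{**}$. By the Hahn-Banach theorem, there are $f_n\in Z^*$ with $\|f_n\|\le1/\theta$
such that $f_n(u_k)=-1$ for $k<n$ and $f_n(u_k)=1$ for $k\ge n$. Let $f$ be a
$w^*$-cluster point of $(f_n)$. Then $f(u_k)=-1$ for all $k$, so $z(f)=-1$, while
$z(f_n)=1$ for all $n$. Thus
$$
\frac2\theta\|s\|\ge|s(f_n-f)|=|2-(f_n-f)(a)|\qquad(n\in\N).
$$
Since $0$ is a cluster point of $\bigl((f_n-f)(a)\bigr)$, we get $\|s\|\ge\theta$, and
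so $\|a\|=\|z\|-\|s\|\le1-\theta$. Consequently, for every $\nu\in Z$,
\begin{equation*}
\sup_k\|\nu+u_k\|\ge\|\nu+z\|=\|\nu+a\|+\|s\|\ge\|\nu\|+2\theta-1.\qedhere
\end{equation*}
\end{proof}

We can now prove the main result of the section. The tree built in the second case
of the proof is in the spirit of the construction of J.~Hagler and W.~B.~Johnson
\cite{HJ}.

\begin{theorem}\label{thm-neg}
Let $X$ be a Banach space such that $X^*$ is $L$-embedded, let $Y$ be any Banach space,
and suppose that $T\in\mathcal L(X,Y)$ is not weakly compact. Then there is $\rho>0$
with the following property. For every $\eps>0$ there is a norm $\tn{\cdot}$ on $Y$
with $\|\cdot\|\le\tn{\cdot}\le(1+\eps)\|\cdot\|$ such that no operator $R$ with
$\|R-T\|<\rho$ attains its norm as an operator into $(Y,\tn{\cdot})$.
\end{theorem}

\begin{proof}
It suffices to find sets $D_j$ as in Lemma~\ref{lem-criterion}. By the theorems of
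Gantmacher and Eberlein-\v Smulian, $T^*(B_{Y^*})$ contains a sequence with no weakly
convergent subsequence. As $X^*$ is weakly sequentially complete, Rosenthal's
$\ell_1$-theorem gives a subsequence equivalent to the unit vector basis of $\ell_1$.
By James' distortion theorem \cite{Jam}, this subsequence has a normalized block basis
$(e_m)$ which is a $\frac9{10}$-$\ell_1$ sequence. The coefficients of the blocks have
bounded $\ell_1$-norms, so there are $M>0$ and $y_m^*\in MB_{Y^*}$ with $e_m=T^*y_m^*$.

By a \emph{block sequence} we will mean a sequence $u_k=\sum_{m\in I_k}\alpha_me_m$,
where the sets $I_k\subset\N$ are finite and pairwise disjoint and
$\sum_{m\in I_k}|\alpha_m|=1$. Every block sequence is a $\frac9{10}$-$\ell_1$ sequence
contained in $T^*(MB_{Y^*})$. We distinguish two cases.

\smallskip
\emph{Case 1. Some block sequence $(u_k)$ satisfies $\limsup_k|u_k(x)|\le\frac7{10}$
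for all $x\in B_X$.}

Write $u_k=T^*v_k^*$ with $\|v_k^*\|\le M$, and put $D_j=\{v_k^*:k\ge j\}$. By
Lemma~\ref{lem-L}, each $T^*(D_j)$ is $\frac45$-transversal. Condition ii) of
Lemma~\ref{lem-criterion} holds with $c=\frac34$, and we are done.

\smallskip
\emph{Case 2. For every block sequence $(u_k)$ there is $x\in B_X$ with
$\limsup_k|u_k(x)|>\frac7{10}$.}

For an infinite set $A\subset\N$, let $H(A)$ be the set of $w^*$-cluster points of
$(y_m^*)_{m\in A}$. It is nonempty and $w^*$-compact, it can only decrease when $A$
decreases, and $T^*(H(A))\subset B_{X^*}$. We claim that, given pairwise disjoint
infinite sets $A_1,\dots,A_N$, there are infinite sets $A_i'\subset A_i$ such that
\begin{equation}\label{eq-l1}
\Bigl\|\sum_{i=1}^N\alpha_iT^*g_i\Bigr\|\ge\frac35\sum_{i=1}^N|\alpha_i|
\quad\text{for all scalars $\alpha_i$ and all $g_i\in H(A_i')$.}
\end{equation}
Indeed, fix first one vector $\alpha\in S_{\ell_1^N}$, and let $m_i(k)$ be the $k$-th
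element of $A_i$. Then $u_k=\sum_i\alpha_ie_{m_i(k)}$ is a block sequence. So there are
$x\in B_X$ and an infinite set $J\subset\N$ such that $|u_k(x)|>\frac7{10}$ for $k\in J$
and each of the sequences $\bigl(e_{m_i(k)}(x)\bigr)_{k\in J}$ converges, say to
$\lambda_i$. Replace $A_i$ by $\{m_i(k):k\in J\}$. Now every $g_i\in H(A_i)$ satisfies
$g_i(Tx)=\lambda_i$, whence
$$
\Bigl\|\sum_i\alpha_iT^*g_i\Bigr\|\ge\Bigl|\sum_i\alpha_i\lambda_i\Bigr|\ge\frac7{10}.
$$
This inequality is preserved by further refinements. Repeating the step for each
$\alpha$ in a finite $\frac1{10}$-net of $S_{\ell_1^N}$, and using $\|T^*g_i\|\le1$, we
obtain \eqref{eq-l1}.

Next we define infinite sets $A_t$, for finite sequences $t$ of zeros and ones, by
induction on the length $|t|$. Start with $A_\varnothing=\N$. Once the pairwise disjoint
sets of level $n$ are defined, split each $A_t$ into two infinite parts and apply the
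claim to the resulting $2^{n+1}$ sets. This produces $A_{t0},A_{t1}\subset A_t$ such
that \eqref{eq-l1} holds for the sets of level $n+1$. In particular, the compact sets
$H(A_t)$ of a given level are pairwise disjoint. Put
$$
H=\bigcap_{n\ge1}\ \bigcup_{|t|=n}H(A_t).
$$
For $g\in H$, let $\pi(g)\in\{0,1\}^\N=\Delta$ be the unique sequence such that
$g\in H(A_t)$ for all its initial segments $t$. The map $\pi$ is continuous, because
the sets $H\cap H(A_t)$ of each level form a finite closed partition of $H$. It is onto
by compactness.

Let $(g_n)$ be a sequence in $H$ with distinct images under $\pi$. Any finite number of
the $g_n$ lie in different sets $H(A_t)$ of a common level. By \eqref{eq-l1},
$(T^*g_n)$ is a $\frac35$-$\ell_1$ sequence, and hence so is
$\bigl(\frac12T^*(g_{2n-1}-g_{2n})\bigr)$. By Lemma~\ref{lem-L}, the terms of the latter
form a $\frac15$-transversal set, and Lemma~\ref{lem-cantor} provides the sets $D_j$.
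\end{proof}

\section{Weakly compact operators from a predual of an $L_1(\mu)$-space}\label{sec-pos}

In this section $X$ is an $L_1$-predual. We may take $X^*=L_1(\Omega,\mu)$ with $\mu$ a
direct sum of finite measures, so that $X\subset X^{**}=L_\infty(\mu)$. If
$S\in\mathcal W(X,Y)$, then $S^{**}$ takes its values in $Y$. For a measurable set $E$
we write
$$
m_S(E)=\sup_{f\in B_{L_\infty(\mu)}}\|S^{**}(f\chi_E)\|
=\sup_{y^*\in B_{Y^*}}\int_E|S^*y^*|\,d\mu .
$$
The set function $m_S$ is subadditive, $m_S(\Omega)=\|S\|$, and
$|m_S(E)-m_T(E)|\le\|S-T\|$. Since $S^*(B_{Y^*})$ is relatively weakly compact in
$L_1(\mu)$, there is a nonnegative $w\in L_1(\mu)$ such that the finite measure
$d\lambda=w\,d\mu$ \emph{controls} $S$; that is, $m_S(E)\to0$ as $\lambda(E)\to0$ (see
\cite[Chapters I and IV]{DU}).

We need a special case of the Bourgain-Stegall variational principle.

\begin{lemma}[\cite{Ste}]\label{lem-Stegall}
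Let $C$ be a nonempty weakly compact convex subset of a Banach space $Y$. There are
functionals $y^*\in Y^*$ of arbitrarily small norm such that
$y\mapsto\|y\|+\re y^*(y)$ attains its supremum on $C$.
\end{lemma}

\begin{lemma}\label{lem-bidual}
Let $0\ne T\in\mathcal W(X,Y)$ and $\delta>0$. There are $S\in\mathcal W(X,Y)$ and
$u\in L_\infty(\mu)$ such that $S-T$ has rank at most one, $\|S-T\|<\delta$, $|u|=1$
almost everywhere, and $\|S^{**}u\|=\|S\|>0$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem-Stegall} to $C=T^{**}(B_{X^{**}})$, with $\|y^*\|\,\|T\|<\delta$.
Let $N$ be the supremum, attained at $y_0=T^{**}u_0$ with $\|u_0\|\le1$. As $C$ is
balanced and nonzero, $N>0$ is also the supremum of $\|y\|+|y^*(y)|$ on $C$. Hence
$y_0\ne0$ and $y^*(y_0)\ge0$. Define
$$
Sx=Tx+y^*(Tx)\frac{y_0}{\|y_0\|}\qquad(x\in X).
$$
Then $\|S\|\le N$ and $S^{**}u_0=Ny_0/\|y_0\|$. If $z^*\in S_{Y^*}$ satisfies
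$z^*(y_0)=\|y_0\|$, it follows that $g=S^*z^*$ has $\|g\|_1=N=\|S\|$. Any unimodular $u$
with $gu=|g|$ has the required property.
\end{proof}

For $C(K)$ one can now appeal to the theorems of Lusin and Tietze. The next lemma
replaces both of them. The successive approximation is modelled on the proof of the
noncommutative Lusin theorem \cite{Sai}; for us it is important that the limit stays in
the closed unit ball.

\begin{lemma}\label{lem-Lusin}
Let $S\in\mathcal W(X,Y)$, $x_0\in B_X$, $v\in B_{L_\infty(\mu)}$, $r>\|v-x_0\|$ and
$\delta>0$. Then there are $x\in B_X$ and a measurable set $F$ such that
$$
\|x-x_0\|<r,\qquad x\chi_F=v\chi_F\qquad\text{and}\qquad m_S(\Omega\setminus F)<\delta .
$$
\end{lemma}

\begin{proof}
Let $d\lambda=w\,d\mu$ control $S$, and choose $\tau>0$ so that $\lambda(E)\le\tau$
implies $m_S(E)<\delta$. Put $r_0=\|v-x_0\|$ and $F_0=\Omega$, and take $r_n>0$
($n\ge1$) with $r_0+2\sum_{n\ge1}r_n<r$. We construct $x_n\in B_X$ and decreasing
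measurable sets $F_n$ such that, for all $n\ge0$,
$$
\|(x_n-v)\chi_{F_n}\|\le r_n,\quad\|x_{n+1}-x_n\|\le r_n+r_{n+1},\quad
\lambda(F_n\setminus F_{n+1})\le2^{-n-1}\tau .
$$
Given $x_n$ and $F_n$, let $v_n=v\chi_{F_n}+x_n\chi_{\Omega\setminus F_n}$. Then
$\|v_n\|\le1$ and $\|v_n-x_n\|\le r_n$. By Goldstine's theorem, there are nets $(a_i)$
in $B_X$ and $(b_i)$ in $x_n+r_nB_X$, on a common index set, both $w^*$-convergent to
$v_n$. So $a_i-b_i\to0$ weakly in $X$. Also $a_i\to v_n$ weakly in $L_1(\lambda)$,
because $hw\in L_1(\mu)$ for every bounded measurable $h$. Therefore $(0,v_n)$ lies in
the weak closure, and hence in the norm closure, of the convex set
$$
\{(a-b,a):a\in B_X,\ b\in x_n+r_nB_X\}\subset X\times L_1(\lambda).
$$
This yields $x_{n+1}\in B_X$ with
$$
\|x_{n+1}-x_n\|\le r_n+r_{n+1}\qquad\text{and}\qquad
\int|x_{n+1}-v_n|\,d\lambda\le2^{-n-1}\tau r_{n+1}.
$$
Let $F_{n+1}=\{t\in F_n:|x_{n+1}(t)-v(t)|\le r_{n+1}\}$. Since $v_n=v$ on $F_n$,
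Chebyshev's inequality gives the bound for $\lambda(F_n\setminus F_{n+1})$.

The sequence $(x_n)$ converges in norm. Its limit $x$ and the set $F=\bigcap_nF_n$
satisfy the three conditions.
\end{proof}

\begin{lemma}\label{lem-transfer}
Let $S\in\mathcal W(X,Y)$, and let $u\in L_\infty(\mu)$ be unimodular with
$\|S^{**}u\|=\|S\|$. Suppose that $x\in B_X$ and a measurable set $G$ satisfy
$x\chi_G=u\chi_G$ and $m_S(\Omega\setminus G)<\|S\|$. Then $\|x\|=1$, and there is
$R\in\mathcal W(X,Y)$ with
$$
\|Rx\|=\|R\|=\|S\|\qquad\text{and}\qquad\|R-S\|\le2m_S(\Omega\setminus G).
$$
If $S$ is compact, or has finite rank, then the same is true of $R$.
\end{lemma}

\begin{proof}
The set $G$ is not null, since $m_S(\Omega\setminus G)<m_S(\Omega)$. Thus $\|x\|=1$.
Choose $x^*\in S_{X^*}$ with $x^*(x)=1$, and define $P:X\longrightarrow L_\infty(\mu)$
by
$$
Pf=f\chi_G+x^*(f)\,u\chi_{\Omega\setminus G}\qquad(f\in X).
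$$
Then $\|P\|\le1$ and $Px=u$. For $f\in B_X$, the function $Pf-f$ vanishes on $G$ and has
norm at most $2$. So $R=S^{**}P$ has all the stated properties.
\end{proof}

We arrive at the announced characterization.

\begin{theorem}\label{thm-main}
Let $X$ be a real or complex $L_1$-predual, let $Y$ be a Banach space and let
$T\in\mathcal L(X,Y)$. The following are equivalent:
\begin{itemize}
\item[i)] $T$ is weakly compact.
\item[ii)] $T$ is stably approximable.
\end{itemize}
Moreover, if $T$ is weakly compact, compact or of finite rank, the approximating
norm-attaining operators can be taken in the same class.
\end{theorem}

\begin{proof}
Since $L_1(\mu)$ is $L$-embedded, ii) implies i) by Theorem~\ref{thm-neg}. Conversely,
let $T\ne0$ be weakly compact. Fix any equivalent norm on $Y$ and $\delta>0$, and take
$S$ and $u$ from Lemma~\ref{lem-bidual}. Lemma~\ref{lem-Lusin}, with $x_0=0$, $v=u$ and
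$r=2$, gives $x\in B_X$ and a set $F$ on which $x=u$, with
$m_S(\Omega\setminus F)<\min\{\delta,\|S\|\}$. By Lemma~\ref{lem-transfer}, there is a
norm-attaining operator $R$ with $\|R-T\|<3\delta$, and $R$ belongs to each of the three
classes to which $T$ belongs.
\end{proof}

The implication i)$\Rightarrow$ii) does not extend to all the spaces covered by
Theorem~\ref{thm-neg}. Indeed, closed subspaces of $c_0$ are $M$-embedded, and some of
them carry compact operators which are not limits of norm-attaining ones \cite{Mar1}.

\begin{corollary}
Let $X$ be an $L_1$-predual and $Y$ a Banach space. Then $\NA(X,Z)$ is dense in
$\mathcal L(X,Z)$ for every $Z$ isomorphic to $Y$ if and only if
$\mathcal L(X,Y)=\mathcal W(X,Y)$. For $X=\ell_\infty$, this happens if and only if $Y$
contains no isomorphic copy of $\ell_\infty$.
\end{corollary}

\begin{proof}
The first assertion is immediate from Theorem~\ref{thm-main}. For the second, recall
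that an operator on $\ell_\infty$ fails to be weakly compact exactly when it is an
isomorphism on some copy of $\ell_\infty$ \cite{Ros}.
\end{proof}

\section{Spaces which fail property A}\label{sec-A}

By a \emph{uniform algebra} we mean a closed subalgebra of a complex space $C(K)$ which
contains the constants and separates the points of $K$. For a compact set
$\Sigma\subset\C$, let $P(\Sigma)$ be the closure of the polynomials in $C(\Sigma)$. We
use two classical facts, valid when $\C\setminus\Sigma$ is connected (see \cite{Gam}):
every point of $\partial\Sigma$ is a peak point for $P(\Sigma)$, and
$P(\Sigma)=C(\Sigma)$ if $\Sigma$ has empty interior.

\begin{theorem}\label{thm-A}
\leavevmode
\begin{itemize}
\item[i)] A Banach space with an $L$-embedded dual has property A if and only if it is
reflexive.
\item[ii)] An $L_1$-predual, a $C^*$-algebra or a uniform algebra has property A if and
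only if it is finite-dimensional.
\end{itemize}
In particular, for a locally compact Hausdorff space $L$, the real or complex space
$C_0(L)$ has property A if and only if $L$ is finite.
\end{theorem}

\begin{proof}
Reflexive spaces have property A \cite{Lin}. If $X$ is not reflexive and $X^*$ is
$L$-embedded, Theorem~\ref{thm-neg} applies to the identity of $X$. This proves i). It
also proves ii) for $L_1$-preduals and $C^*$-algebras, as these spaces have
$L$-embedded duals and are reflexive only in finite dimension.

Let $X\subset C(K)$ be an infinite-dimensional uniform algebra. Suppose first that
$f(K)$ is countable for every $f\in X$. A countable set does not separate the plane, so
$P(f(K))=C(f(K))$, and hence $\overline f\in X$. By the Stone-Weierstrass theorem
$X=C(K)$, a case already settled.

Otherwise, take $f\in X$ with $f(K)$ uncountable, and let $\Sigma$ be the polynomially
convex hull of $f(K)$. The set $\partial\Sigma\subset f(K)$ is uncountable. Indeed,
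either it equals $\Sigma$, or $\Sigma$ has interior points and $\partial\Sigma$
separates the plane. So $\partial\Sigma$ contains a homeomorphic copy $\Delta$ of the
Cantor set. We apply Lemma~\ref{lem-cantor} to the identity of $X$, with
$$
H=\{\delta_s:s\in f^{-1}(\Delta)\}\subset X^*\qquad\text{and}\qquad\pi(\delta_s)=f(s),
$$
where $\delta_s$ is evaluation at $s$.

To check its hypothesis, let $s_n\in K$ be such that the points $t_n=f(s_n)$ are
distinct and belong to $\Delta$. The sets $E_n=f^{-1}(t_n)$ are pairwise disjoint. If
$p_n\in P(\Sigma)$ peaks at $t_n$, the powers of $p_n\circ f\in X$ converge boundedly
and pointwise to $\chi_{E_n}$. Hence, for $a\in B_X$, the function
$$
b_n=a\bigl(1-\chi_{E_{2n-1}}-\chi_{E_{2n}}\bigr)+\chi_{E_{2n-1}}-\chi_{E_{2n}}
$$
is a bounded pointwise limit of a sequence in $X$, and $|b_n|\le1$. Integration against
$b_n$ thus annihilates $X^\perp$ and defines an element of $B_{X^{**}}$. If
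$\nu\in X^*$ is represented by a measure $\sigma$ on $K$, we obtain
$$
\bigl\|\nu+\tfrac12(\delta_{s_{2n-1}}-\delta_{s_{2n}})\bigr\|
\ge\re\int b_n\,d\sigma+1\ge\re\nu(a)+1-2|\sigma|(E_{2n-1}\cup E_{2n}).
$$
The last term tends to zero and $a\in B_X$ is arbitrary. So the hypothesis of
Lemma~\ref{lem-cantor} holds with $\gamma=1$. By Lemma~\ref{lem-criterion}, the
identity of $X$ is not stably approximable.
\end{proof}

It is no accident that the identity is the counterexample in each case. The following
observation also shows that property A implies its version for compact operators, which
was asked in \cite[Question 1.2]{Mar2}.

\begin{proposition}
A Banach space $X$ has property A if and only if its identity $I$ is stably
approximable. In this case, every $T\in\mathcal L(X,Y)$ is a limit of norm-attaining
operators of the form $TS+Q$, where $S\in\mathcal L(X,X)$ and $Q$ has rank at most one.
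\end{proposition}

\begin{proof}
Suppose that $I$ is stably approximable, and let $T\ne0$ and $\delta>0$. As
$\|Tx\|+\delta\|x\|$ is an equivalent norm on $X$, there is $S$ with $\|S-I\|<\delta$
such that $\|TSx\|+\delta\|Sx\|$ attains its supremum over $B_X$ at some $x_0$. Choose
$x^*\in S_{X^*}$ and $y_0\in S_Y$ with $x^*(Sx_0)=\|Sx_0\|$ and $TSx_0=\|TSx_0\|y_0$,
and put $Rx=TSx+\delta x^*(Sx)y_0$. Then $\|Rx\|\le\|TSx\|+\delta\|Sx\|$, with equality
at $x_0$. So $R$ attains its norm, and $\|R-T\|\le\delta(\|T\|+1+\delta)$. The converse
is trivial.
\end{proof}

\section{Operators from a predual of an $L_1(\mu)$-space into a uniformly convex
space}\label{sec-BPB}

Lemma~\ref{lem-Lusin} controls the position of the point at which the norm is attained.
This leads to the Bishop-Phelps-Bollob\'as property, introduced in \cite{AAGM}. We
consider range spaces $Y$ with the following property: for every $\kappa>0$ there is
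$0<\delta_Y(\kappa)<1$ such that
\begin{equation}\label{eq-uc}
\|y\|>1-\delta_Y(\kappa)\ \text{ and }\ \sup_{|\zeta|\le1}\|y+\zeta z\|\le1
\quad\Longrightarrow\quad\|z\|\le\kappa .
\end{equation}
For real scalars this is uniform convexity. For complex scalars it is the weaker
complex uniform convexity, which holds in every complex $L_1$-space \cite{Glo}. The next
result is known for compact operators on $C_0(L)$ \cite{ABC} and on preduals of $\ell_1$
\cite{DGMM}, for real $C(K)$ \cite{KL}, and for complex $C_0(L)$ \cite{Aco}.

\begin{theorem}
Let $Y$ satisfy \eqref{eq-uc} and let $0<\eps<1$. There is $\eta>0$, depending only on
$\eps$ and $\delta_Y$, with the following property. If $X$ is an $L_1$-predual, and
$T\in S_{\mathcal W(X,Y)}$ and $x_0\in S_X$ satisfy $\|Tx_0\|>1-\eta$, then there are
$R_0\in S_{\mathcal W(X,Y)}$ and $x\in S_X$ such that
$$
\|R_0x\|=1,\qquad\|x-x_0\|<\eps\qquad\text{and}\qquad\|R_0-T\|<\eps .
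$$
In particular, $(X,Y)$ has the Bishop-Phelps-Bollob\'as property for operators whenever
$X$ is an $L_1$-predual and $Y$ is uniformly convex.
\end{theorem}

\begin{proof}
We keep the notation of section~\ref{sec-pos}. Put $\kappa=\eps/20$ and
$\eta=\kappa\eps^2\delta_Y(\kappa)/100$. Let $y_0=Tx_0/\|Tx_0\|$, choose
$y_0^*\in S_{Y^*}$ with $y_0^*(y_0)=1$, and write $g=T^*y_0^*$. Then $\|g\|_1\le1$ and
$\int gx_0\,d\mu>1-\eta$. The operator $T_1f=Tf+\kappa\bigl(\int gf\,d\mu\bigr)y_0$
satisfies $\|T_1\|>(1+\kappa)(1-\eta)$.

By Lemma~\ref{lem-bidual}, there are $S\in\mathcal W(X,Y)$ with $\|S-T_1\|<\eta$ and a
unimodular $u$ with $\|S^{**}u\|=\|S\|$. Note that $\|S-T\|<2\kappa$. Multiplying $u$
by a scalar, we may assume that $\int gu\,d\mu\ge0$. Then
$$
1+\kappa\int gu\,d\mu\ge\|T_1^{**}u\|\ge\|T_1\|-2\eta>1+\kappa-4\eta,
$$
so $\int gu\,d\mu>1-4\eta/\kappa$.

Let $\xi$ be unimodular with $g\xi=|g|$. Every $h\in B_{L_\infty(\mu)}$ satisfies
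$|g||h-\xi|^2\le2|g|-2\re(gh)$. Applying this to $u$ and to $x_0$, we get
$$
\int|g|\,|u-x_0|^2\,d\mu\le2\Bigl(\frac{8\eta}{\kappa}+2\eta\Bigr)\le\frac{20\eta}\kappa .
$$
Hence the set $E=\{|u-x_0|>\eps/2\}$ has $\int_E|g|\,d\mu\le80\eta/(\kappa\eps^2)$, and
$$
\|T^{**}(u\chi_{\Omega\setminus E})\|\ge\int gu\,d\mu-\int_E|g|\,d\mu
>1-\frac{84\eta}{\kappa\eps^2}>1-\delta_Y(\kappa).
$$
For $f\in B_{L_\infty(\mu)}$ and $|\zeta|\le1$, the function
$u\chi_{\Omega\setminus E}+\zeta f\chi_E$ has norm at most one. So \eqref{eq-uc} gives
$m_T(E)\le\kappa$, and therefore $m_S(E)\le3\kappa$.

Now $v=u\chi_{\Omega\setminus E}+x_0\chi_E$ lies in $B_{L_\infty(\mu)}$ and
$\|v-x_0\|\le\eps/2$. By Lemma~\ref{lem-Lusin}, there are $x\in B_X$ with
$\|x-x_0\|<\eps$ and a set $F$ on which $x=v$, with $m_S(\Omega\setminus F)<\kappa$. On
$G=F\setminus E$ we have $x=u$, and $m_S(\Omega\setminus G)<4\kappa<\|S\|$.
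Lemma~\ref{lem-transfer} shows that $\|x\|=1$ and provides $R\in\mathcal W(X,Y)$ with
$\|Rx\|=\|R\|=\|S\|$ and $\|R-S\|<8\kappa$. Finally, $R_0=R/\|R\|$ satisfies
$$
\|R_0-T\|\le\bigl|1-\|S\|\bigr|+\|R-S\|+\|S-T\|<12\kappa<\eps .
$$
The last assertion follows because uniformly convex spaces are reflexive.
\end{proof}

\end{document}
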